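\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\numberwithin{lemma}{section}
\numberwithin{claim}{section}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the convergence of the soliton shift\\ for gKdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns solutions of the generalized Korteweg-de Vries equations
\[
\partial_t u+\partial_x(\partial_x^2u+u^p)=0,\qquad p=2,3,4,
\]
which start close to a soliton in $H^1$. Let $c(t)$ and $\rho(t)$ be the speed and the position of the soliton. Martel and Merle showed that if $\int_{x>0}x^2u^2(0,x)dx$ is finite, then $c(t)$ tends to some $c^+$ and $\rho(t)-c^+t$ converges as $t\to+\infty$.

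We derive this theorem from a single monotonicity formula at the $L^2$ level. A Darboux transformation turns the linearized equation into the Airy equation for $p=2,3$, and into an Airy equation with a small potential for $p=4$, to which Kato's identity applies directly. Only well-posedness and orbital stability are taken from the literature. The same proof allows any weight $x^m$, $m>1$, in place of $x^2$, and shows that $\dot\rho-c^+$ is absolutely integrable.
\end{abstract}

\section{Introduction}
Let $p\in\{2,3,4\}$. The equation studied in this paper is the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{kdv}
\partial_t u+\partial_x(\partial_x^2u+u^p)=0,\qquad (t,x)\in[0,+\infty)\times\mathbb{R}.
\end{equation}
By Kenig, Ponce and Vega \cite{KPV}, each $u(0)\in H^1(\mathbb{R})$ generates a global solution, called an $H^1$ solution below. For every $T>0$, the map $u(0)\mapsto u$ is continuous from $H^1$ to $C([0,T],H^1)$. If $u(0)\in H^k$ with $k\geq1$, then $u\in C([0,+\infty),H^k)$.

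The solitons of \eqref{kdv} are the solutions $Q_c(x-x_0-ct)$, where $c>0$, $x_0\in\mathbb{R}$ and
\begin{equation}\label{Qc}
Q_c(y)=\left(\frac{(p+1)c}{2\cosh^2\bigl(\frac{p-1}2\sqrt c\,y\bigr)}\right)^{\frac1{p-1}},
\qquad Q_c''+Q_c^p=cQ_c.
\end{equation}
They are orbitally stable (Weinstein \cite{We}, Bona, Souganidis and Strauss \cite{BSS}): given $c_0>0$ and $\varepsilon>0$, there is $\alpha_0>0$ such that every $H^1$ solution with
\begin{equation}\label{init}
\inf_{r\in\mathbb{R}}\|u(0,\cdot+r)-Q_{c_0}\|_{H^1}<\alpha_0
\end{equation}
satisfies $\inf_{r}\|u(t,\cdot+r)-Q_{c_0}\|_{H^1}<\varepsilon$ for all $t\geq0$.

The speed and the position of the soliton in large time are defined through the next result, due to Martel and Merle. It is quoted only to formulate Theorem \ref{TH}, and it is not used in the proofs.

\smallskip

\noindent\textbf{Asymptotic stability (\cite{MM01}, \cite{MM05})}\quad\textit{If \eqref{init} holds with $\alpha_0$ small enough, then one can find $c(t)>0$ and $\rho(t)\in\mathbb{R}$ for which}
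\begin{equation}\label{AS}
\lim_{t\to+\infty}\|u(t)-Q_{c(t)}(\cdot-\rho(t))\|_{H^1(x>c_0t/10)}=0.
\end{equation}

\subsection{Convergence of the shift}
Our purpose is to give a short proof of the following statement. The case $m=2$ is Theorem~1 of Martel and Merle \cite{MM08}.

\begin{theorem}\label{TH}
Let $p\in\{2,3,4\}$ and $c_0>0$. There is $\alpha_0>0$ with the following property. Let $u$ be an $H^1$ solution of \eqref{kdv} satisfying \eqref{init} and
\begin{equation}\label{decay}
\int_{x>0}x^m u^2(0,x)\,dx<+\infty\quad\text{for some $m>1$}.
\end{equation}
Then there are $c^+>0$ and $x^+\in\mathbb{R}$ such that any functions $c(t)$, $\rho(t)$ as in \eqref{AS} satisfy
\begin{equation}\label{concl}
\lim_{t\to+\infty}c(t)=c^+,\qquad \lim_{t\to+\infty}\bigl(\rho(t)-c^+t\bigr)=x^+.
\end{equation}
\end{theorem}

The integral in \eqref{decay} need not be small. For the usual choice of the parameters (Claim~\ref{MOD}), we also obtain
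\begin{equation}\label{rates}
\dot\rho-c^+\in L^1(0,+\infty),\qquad c(t)=c^++o(t^{-m}),\qquad \rho(t)=c^+t+x^++o\bigl(t^{-\frac{m-1}2}\bigr).
\end{equation}
Some decay has to be assumed, since \cite{MM05} contains an $H^1$ solution of the KdV equation whose shift grows like $\sqrt{\log t}$. The two-soliton results of \cite{MM08} are not discussed here.

\medskip

Convergence of the shift goes back to Pego and Weinstein \cite{PW} for exponential weights, and to Mizumachi \cite{Mi} for polynomial weights of high order. Both works rely on spectral information on the linearized operator. For $p=3$, Germain, Pusateri and Rousset \cite{GPR} treated perturbations which are small in Sobolev spaces with low order weights. They combine the semigroup estimate of \cite{PW} with virial estimates, following Mizumachi and Tzvetkov \cite{MT}.

The proof in \cite{MM08} has three layers. The first is the time integrability of a local norm $g(t)$ of the perturbation (see \eqref{defg}). It comes from the virial estimate of \cite{MM05}, and thus from the case by case study of a quadratic form in \cite{MM01}. Cuccagna and Maeda \cite{CM} have since obtained this integrability for all $1<p<5$, using resolvent estimates. The second layer is a family of monotonicity properties for localized masses and energies, which gives $c-c^+\in L^1$. The third is the study of an $L^1$ type functional, which shows that the improper integral of $\dot\rho-c$ converges. Absolute convergence is left open there for $p=2,4$.

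\subsection{A transformed problem}
We replace these three layers by one inequality, Proposition \ref{TAIL}. It bounds $\int_T^{+\infty}g$ by, essentially, the mass of the initial perturbation at distance $T/20$ or more to the right of the soliton. Integration in $T$ gives $\int_0^{+\infty}t^mg<+\infty$. Hence $\sqrt g$ is integrable, and the standard modulation estimates imply Theorem \ref{TH}.

To prove the inequality, we set $\mu=-Q_c'/Q_c$, write the perturbation as $\eta=w_y-\mu w$, and take $z=w_y+\mu w$ as the new unknown. The functions $\eta$ and $z$ have equivalent weighted norms. At the linear level, the only effect on the equation is that the potential
\[
pQ_c^{p-1}\quad\text{is replaced by}\quad \frac{(p-2)(p-3)}{p+1}\,Q_c^{p-1}.
\]
The new potential vanishes for $p=2,3$. For $p=4$ it is one tenth of the old one, and the Sobolev inequality is enough to absorb it.

Several ingredients are borrowed. The weighted $L^2$ identity is Kato's \cite{Ka}, and its use with a moving cutoff near a soliton is due to Martel and Merle \cite{MM01}, \cite{MM05}. Decay on the right is converted into decay in time in \cite{Mi} and \cite{GPR}. The idea of transforming the linearized problem before a virial computation is found in Martel \cite{Ma}, where $Q'/Q$ serves as a weight, and in Kowalczyk, Martel and Mu\~noz \cite{KMM}, who use Darboux transformations for Klein-Gordon equations. For integrable models, Miura and B\"acklund maps are used to study the stability of solitons in \cite{MV}, \cite{BK} and \cite{MP}. Finally, Lemma \ref{CONJ} is an instance of the Darboux--Moutard transformation of third order operators, known from integrable systems (see \cite{LR}, \cite{AN}). The contribution of this paper is to observe that it yields a monotone quantity for the nonlinear flow \eqref{kdv}, including in the nonintegrable case $p=4$.

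\medskip

Section 2 contains the monotonicity formula, and Section 3 the proof of Theorem \ref{TH}. Two routine claims are proved in the Appendix.

\section{Monotonicity for the transformed problem}
The scaling $u\mapsto\lambda^{\frac2{p-1}}u(\lambda^3t,\lambda x)$ allows us to assume
\[
c_0=2.
\]
We always have $|c-2|\leq\frac1{100}$, and we write $Q$ for $Q_c$. Primes denote derivatives in the space variable $y$, and dots denote derivatives in time. Constants $K$ depend only on $p$. By \eqref{Qc}, $Q(y)$ is comparable to $e^{-\sqrt c|y|}$, so that
\begin{equation}\label{ratio}
\frac{Q(s)}{Q(y)}\leq Ke^{-\sqrt c\,|s-y|}\quad\text{if $y$ lies between $0$ and $s$.}
\end{equation}
Since $\sqrt c>1$, the functions $Q$, $\partial_cQ$ and their derivatives are $O(e^{-|y|})$, even after multiplication by $y$.

\begin{claim}[Modulation]\label{MOD}
Let $\delta\in(0,\frac1{100})$ be small enough. If \eqref{init} holds with $\alpha_0=\alpha_0(\delta)$ small, then there are $C^1$ functions $c(t)$, $\rho(t)$, whose values at time $t$ depend continuously on $u(t)\in H^1$, such that $\eta(t,y)=u(t,y+\rho(t))-Q_{c(t)}(y)$ satisfies, for all $t\geq0$,
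\begin{equation}\label{ortho}
\int Q\eta=\int yQ\eta=0,\qquad \|\eta\|_{H^1}+|c-2|\leq\delta.
\end{equation}
Moreover, with $a=\dot\rho-c$,
\begin{equation}\label{defg}
|a|\leq K\sqrt g,\qquad |\dot c|\leq Kg,\qquad\text{where}\quad g(t)=\int\eta^2(t,y)e^{-|y|}dy\leq\delta^2.
\end{equation}
\end{claim}
This is standard; a proof is included in Appendix A.1. Inserting the decomposition in \eqref{kdv}, we find
\begin{equation}\label{eqeta}
\dot\eta=(\mathcal{L}\eta)'+aQ'+S,\qquad \mathcal{L}=-\partial_y^2+c-pQ^{p-1},
\end{equation}
where
\[
S=a\eta'-N'-\dot c\,\partial_cQ,\qquad N=(Q+\eta)^p-Q^p-pQ^{p-1}\eta.
\]
Let $\psi(y)=(1+e^{-y})^{-1}$. Here is the main estimate. It requires no decay assumption.

\begin{proposition}[Control by the initial mass on the right]\label{TAIL}
If $\delta$ is small enough, then for all $T\geq0$,
\begin{equation}\label{tail}
\int\eta^2(T,y)\psi(y)\,dy+\int_T^{+\infty}g(t)\,dt\leq K\int\eta^2(0,y)\,\psi\bigl(y-\tfrac T{20}\bigr)\,dy.
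\end{equation}
\end{proposition}

\noindent\emph{Proof of Proposition \ref{TAIL}.}
\emph{Step 1.} Transformation of the linear operator.

Let $\mu=-Q'/Q=\sqrt c\tanh\bigl(\frac{p-1}2\sqrt c\,y\bigr)$. Then
\begin{equation}\label{mu}
\mu^2=c-\tfrac2{p+1}Q^{p-1},\qquad \mu'=\tfrac{p-1}{p+1}Q^{p-1},\qquad \mu''=-(p-1)\mu\mu'.
\end{equation}
Set $\beta=\mu^2-(p-1)\mu'$, so that $\mu\beta=\mu^3+\mu''$, and define
\[
D_\pm=\partial_y\pm\mu,\qquad \mathcal{L}_\pm=-\partial_y^2+\beta\pm3\mu',\qquad M=-\partial_y^3+\beta\partial_y+3\mu\mu'.
\]
By \eqref{mu},
\[
\mathcal{L}_-=\mathcal{L},\qquad \mathcal{L}_+=-\partial_y^2+c-U,\qquad\text{where}\quad U=\frac{(p-2)(p-3)}{p+1}\,Q^{p-1}.
\]

\begin{lemma}[Conjugation identities]\label{CONJ}
For both signs, $\partial_y\mathcal{L}_\pm D_\pm=D_\pm M$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{CONJ}.}
Let $Pw=-\mu w''+\mu'w'+\mu^3w$. Using $\mu\beta=\mu^3+\mu''$ in each line, we compute
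\begin{align*}
\mathcal{L}_\pm D_\pm w&=-w'''\mp(\mu w''+2\mu'w'+\mu''w)+(\beta\pm3\mu')(w'\pm\mu w)=Mw\pm Pw,\\
(Pw)'&=-\mu w'''+(\mu''+\mu^3)w'+3\mu^2\mu'w=\mu Mw.
\end{align*}
Thus $(\mathcal{L}_\pm D_\pm w)'=(Mw)'\pm\mu Mw$.\hfill$\Box$

\medskip

For a weight $\omega>0$, we write $\|f\|_\omega=(\int\omega f^2)^{1/2}$. Solving the first order equations $D_\pm w=f$ gives the following bounds (see Appendix A.2).

\begin{claim}[Inversion of $D_\pm$]\label{INV}
Let $\omega>0$ be a bounded $C^1$ function with $|\omega'|\leq\omega$, and let $w\in H^1$. Then:

{\rm(i)} $\|w\|_\omega\leq K\|D_-w\|_\omega$;

{\rm(ii)} if $\int Qw=0$, then $\|w\|_\omega\leq K\|D_+w\|_\omega$.
\end{claim}

\noindent\emph{Step 2.} Kato's identity for $\partial_y\mathcal{L}_+$.

For $R\geq0$, let $\phi(y)=\psi(y-R)$ and $\omega=\phi'=\frac14\cosh^{-2}\bigl(\frac{y-R}2\bigr)$. We have
\begin{equation}\label{weights}
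|\omega'|\leq\omega\leq\phi,\qquad \frac\phi\omega=1+e^{y-R}\leq2e^{|y|},\qquad \frac{\phi^2}\omega=e^{y-R},\qquad e^{-|y|}\leq4e^R\omega.
\end{equation}
In particular, Claim \ref{INV} applies to both weights $\omega$ and $\phi$.

\begin{lemma}[Positivity]\label{POS}
There is an absolute constant $R_0>0$ such that, for all $R\geq R_0$ and $z\in H^3$,
\[
B(z):=-2\int\phi\, z\,(\mathcal{L}_+z)'\geq\frac1{10}\int\omega\bigl((z')^2+z^2\bigr).
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{POS}.}
Integration by parts gives
\[
B(z)=\int3\omega(z')^2+(c\omega-\omega''-U\omega+U'\phi)z^2.
\]
Let $h=\sqrt\omega\,z$ and $\tau=\frac12\tanh\bigl(\frac{y-R}2\bigr)$. Then $\sqrt\omega\,z'=h'+\tau h$, $\tau'=\frac14-\tau^2$ and $\omega''=(6\tau^2-\frac12)\omega$. Hence $\int3\omega(z')^2=\int3(h')^2+(6\tau^2-\frac34)h^2$, and
\[
B(z)=\int3(h')^2+\bigl(c-\tfrac14\bigr)h^2-Wh^2,\qquad W=U-(1+e^{y-R})U'.
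\]
If $p=2$ or $3$, then $W=0$. If $p=4$, then $U=c\cosh^{-2}(\frac32\sqrt c\,y)$. Since $U'\geq0$ for $y\leq0$, the positive part of $W$ satisfies
\[
\int W_+\leq\int U+\int_0^{+\infty}(1+e^{y-R})|U'|\leq\tfrac43\sqrt c+c+Ke^{-R}.
\]
As $\frac43\sqrt c+c<3.91$ for $c\leq2.01$, we can fix $R_0$ so that $\int W_+\leq4$ for $R\geq R_0$. In all cases,
\[
\int Wh^2\leq4\|h\|_{L^\infty}^2\leq4\|h'\|_{L^2}\|h\|_{L^2}\leq\tfrac83\|h'\|_{L^2}^2+\tfrac32\|h\|_{L^2}^2.
\]
Since $c-\frac74\geq\frac15$, we get $B(z)\geq\frac15\int(h')^2+h^2$. Finally, $|\tau|\leq\frac12$ gives $\omega((z')^2+z^2)\leq2((h')^2+h^2)$.\hfill$\Box$

\medskip

\noindent\emph{Step 3.} Equation of the transformed unknown.

It is enough to prove \eqref{tail} when $u(0)\in H^k$ for all $k$. Indeed, if such data converge to $u(0)$ in $H^1$, then the corresponding functions $\eta(t)$ converge in $H^1$ for each $t$, and \eqref{tail} passes to the limit by Fatou's lemma. So we assume that $\eta\in C^1([0,+\infty),H^k)$ for all $k$.

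Define
\[
w(t,y)=\frac1{Q(y)}\int_{-\infty}^yQ(s)\eta(t,s)\,ds,\qquad z=D_+w.
\]
Then $D_-w=\eta$ and $z=\eta+2\mu w$. Since $\int Q\eta=0$, the lower limit $-\infty$ may be replaced by $+\infty$, which we do when $y>0$. The kernel is $Q(s)/Q(y)=\exp(-\int_y^s\mu)$, and $\partial_c\mu$, $\partial_c^2\mu$ are bounded. By \eqref{ratio}, the kernel and its first two derivatives in $c$ are thus $O(e^{-|s-y|})$ on the domain of integration. Therefore $w\in C^1([0,+\infty),L^2)$, and the relation $w'=\eta+\mu w$ shows that $w,z\in C^1([0,+\infty),H^k)$ for all $k$. The second orthogonality condition in \eqref{ortho} becomes
\begin{equation}\label{orthow}
\int Qw=-\int y(Qw)'=-\int yQ\eta=0.
\end{equation}

Let $r=\dot w-Mw-\frac a2Q$ and $\dot\mu=\dot c\,\partial_c\mu$. We differentiate $\eta=D_-w$ and $z=D_+w$ in time. By Lemma \ref{CONJ}, and since $D_-Q=2Q'$ and $D_+Q=0$,
\[
\dot\eta=(\mathcal{L}\eta)'+aQ'+D_-r-\dot\mu w,\qquad \dot z=(\mathcal{L}_+z)'+D_+r+\dot\mu w.
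\]
Comparison of the first equation with \eqref{eqeta} gives
\begin{equation}\label{eqr}
D_-r=S+\dot\mu w.
\end{equation}
We have $D_+w\,D_+r-D_-w\,D_-r=2\mu(wr)'$ and $\eta+z=2w'$. Therefore
\[
z\,(D_+r+\dot\mu w)=\eta S+2\mu(wr)'+\dot\mu(w^2)'.
\]

Now let $\phi$ and $\omega$ be the weights of Step 2 with $R=R(t)=R_0+\frac1{20}\max(T-t,0)$, and set
\[
\mathcal{I}(t)=\int\phi z^2,\qquad Z(t)=\Bigl(\int\omega\bigl((z')^2+z^2\bigr)\Bigr)^{\frac12}.
\]
For $t\neq T$, the above identities and Lemma \ref{POS} give
\begin{equation}\label{dI}
\dot{\mathcal{I}}=-B(z)-\dot R\int\omega z^2+2E\leq-\tfrac1{20}Z^2+2E,
\end{equation}
where
\[
E=\int\phi\,\eta S-2\int(\phi\mu)'wr-\int(\phi\dot\mu)'w^2.
\]

\medskip

\noindent\emph{Step 4.} Estimate of the error term.

We show that $|E|\leq K\delta Z^2$, with $K$ independent of $R$. Note that $\|\eta\|_{L^\infty}+|a|+|\dot c|\leq K\delta$. By \eqref{orthow}, Claim \ref{INV}(ii) and the relations $w'=z-\mu w$, $\eta=z-2\mu w$, we have
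\begin{equation}\label{norms}
\|w\|_\omega+\|\eta\|_\omega+\|\eta'\|_\omega\leq KZ,\qquad\text{and so, by \eqref{weights},}\quad g\leq Ke^RZ^2.
\end{equation}

Write $S=S_0+S_1$, where $S_0=(a\eta-\eta^p)'$ and $S_1=-(N-\eta^p)'-\dot c\,\partial_cQ$. For the first part,
\[
\|S_0\|_\omega\leq K\delta Z,\qquad
\Bigl|\int\phi\,\eta S_0\Bigr|=\Bigl|\int\omega\Bigl(\frac p{p+1}\eta^{p+1}-\frac a2\eta^2\Bigr)\Bigr|\leq K\delta Z^2.
\]
The second part is localized. Each monomial of $N-\eta^p$ is divisible by $Q\eta^2$, so
\[
|(N-\eta^p)'|\leq K\delta e^{-|y|}(|\eta|+|\eta'|).
\]
Also $|\dot c|\leq K\delta\sqrt g\leq K\delta e^{R/2}Z$, while $\|\frac\phi\omega\partial_cQ\|_\omega^2=\int e^{y-R}(\partial_cQ)^2\leq Ke^{-R}$. With \eqref{weights}, this yields
\[
\|S_1\|_\omega\leq\bigl\|\tfrac\phi\omega S_1\bigr\|_\omega\leq K\delta Z,\qquad
\Bigl|\int\phi\,\eta S_1\Bigr|\leq\|\eta\|_\omega\bigl\|\tfrac\phi\omega S_1\bigr\|_\omega\leq K\delta Z^2.
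\]
The first term of $E$ is thus controlled. Moreover, \eqref{eqr} and Claim \ref{INV}(i) give $\|r\|_\omega\leq K\delta Z$.

The functions $\mu$ and $\partial_c\mu$ are bounded, and their derivatives in $y$ are $O(e^{-|y|})$. By \eqref{weights}, it follows that $|(\phi\mu)'|\leq K\omega$ and $|(\phi\dot\mu)'|\leq K\delta\omega$. So the last two terms of $E$ are bounded by $K\|w\|_\omega\|r\|_\omega+K\delta\|w\|_\omega^2\leq K\delta Z^2$.

\medskip

\noindent\emph{Step 5.} Integration in time.

For $\delta$ small enough, \eqref{dI} and Step 4 give the monotonicity formula
\[
\dot{\mathcal{I}}+\tfrac1{40}Z^2\leq0\qquad(t\neq T).
\]
Since $\mathcal{I}$ is continuous and nonnegative,
\[
\frac1{40}\int_T^{+\infty}Z^2\,dt\leq\mathcal{I}(T)\leq\mathcal{I}(0).
\]
For $t\geq T$ we have $R=R_0$, and so $g\leq KZ^2$ by \eqref{norms}. By Claim \ref{INV} with the weight $\phi$, and since $z=\eta+2\mu w$, we have $K^{-1}\|\eta\|_\phi^2\leq\mathcal{I}\leq K\|\eta\|_\phi^2$ at all times. Finally, $\phi(T,y)\geq e^{-R_0}\psi(y)$ and $\phi(0,y)\leq\psi(y-\frac T{20})$. This proves \eqref{tail}.\hfill$\Box$

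\section{Convergence of the parameters}

\noindent\emph{Proof of Theorem \ref{TH}.}
Fix $\delta$ as in Proposition \ref{TAIL}, and let $\alpha_0$, $c(t)$, $\rho(t)$ be given by Claim~\ref{MOD}.

\medskip

\noindent\emph{1. The modulation parameters.}
Since $\psi(y)\leq\min(1,e^y)$, we have
\[
\int_0^{+\infty}T^{m-1}\psi\bigl(y-\tfrac T{20}\bigr)\,dT\leq K_m(1+y_+)^m,
\]
where $y_+=\max(y,0)$ and $K_m$ denotes constants which may also depend on $m$. We multiply \eqref{tail} by $mT^{m-1}$ and integrate in $T$. By Fubini's theorem and \eqref{decay},
\[
\int_0^{+\infty}t^mg(t)\,dt\leq K_m\int(1+y_+)^m\eta^2(0,y)\,dy<+\infty.
\]
Then \eqref{defg} and the Cauchy-Schwarz inequality give, as $t\to+\infty$,
\begin{align*}
\int_t^{+\infty}|\dot c|\,ds&\leq Kt^{-m}\int_t^{+\infty}s^mg\,ds=o(t^{-m}),\\
\int_t^{+\infty}|\dot\rho-c|\,ds&\leq K\Bigl(\int_t^{+\infty}s^{-m}ds\Bigr)^{\frac12}\Bigl(\int_t^{+\infty}s^mg\,ds\Bigr)^{\frac12}=o\bigl(t^{-\frac{m-1}2}\bigr).
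\end{align*}
By the first line, $c(t)=c^++o(t^{-m})$ for some $c^+\geq2-\delta$. Since $m>1$, the second line then gives $\int_t^{+\infty}|\dot\rho-c^+|=o(t^{-\frac{m-1}2})$. This proves \eqref{rates}, and hence \eqref{concl}, for these parameters.

\medskip

\noindent\emph{2. Other choices of the parameters.}
Let $\tilde c(t)$, $\tilde\rho(t)$ be any functions satisfying \eqref{AS}, and let $b=\tilde\rho-\rho$. By \eqref{tail} and dominated convergence, $\eta(t)\to0$ in $L^2(-1,1)$. Since $\eta(t)$ is bounded in $H^1$, the convergence is uniform on $[-1,1]$. For $t$ large we have $\rho(t)-1>c_0t/10$, so \eqref{AS} implies
\[
Q_{\tilde c(t)}(\cdot-b(t))\to Q_{c^+}\quad\text{uniformly on $[-1,1]$.}
\]
Let $0<\varepsilon<1$. For $t$ large, the function on the left is larger at $0$ than at $\pm\varepsilon$. As $Q_{\tilde c}$ is even and decreasing on $[0,+\infty)$, this means that $|b(t)|<\varepsilon/2$. Thus $b(t)\to0$. Evaluating at $y=b(t)$, we get $Q_{\tilde c(t)}(0)\to Q_{c^+}(0)$, that is, $\tilde c(t)\to c^+$. So \eqref{concl} holds for $\tilde c$ and $\tilde\rho$.\hfill$\Box$

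\appendix

\section{Appendix}

\subsection{Proof of Claim \ref{MOD}}
For $v\in H^1$, consider the map
\[
(c,\rho)\mapsto\Bigl(\int Q_c\,\bigl(v(\cdot+\rho)-Q_c\bigr),\ \int yQ_c\,\bigl(v(\cdot+\rho)-Q_c\bigr)\Bigr).
\]
It vanishes for $v=Q_2$ and $(c,\rho)=(2,0)$. By parity, its Jacobian matrix there is diagonal, with entries $-\int Q\partial_cQ$ and $-\frac12\int Q^2$. The first entry is nonzero because $\int Q_c^2=c^{\frac{5-p}{2(p-1)}}\int Q_1^2$.

The implicit function theorem provides a locally unique zero $(c,\rho)$, continuous in $v$ near $Q_2$. By translation invariance and local uniqueness, the construction extends to a uniform $H^1$ neighborhood of the translates of $Q_2$. Orbital stability then gives \eqref{ortho} for all $t\geq0$, if $\alpha_0$ is small. Since $u\in C^1([0,+\infty),H^{-2})$, the above map with $v=u(t)$ is $C^1$ in $(t,c,\rho)$. Hence $c(t)$ and $\rho(t)$ are $C^1$.

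We differentiate the two orthogonality conditions in time, using \eqref{eqeta}, $\mathcal{L}Q'=0$ and parity:
\begin{align*}
\dot c\int(Q-\eta)\partial_cQ&=\int Q'(N-a\eta),\\
a\int(Q+\eta)(yQ)'&=\int N(yQ)'-\int\eta\,\mathcal{L}\bigl((yQ)'\bigr)+\dot c\int y\eta\,\partial_cQ.
\end{align*}
For $\delta$ small, the integrals on the left are bounded away from zero. Since $|N|\leq K\eta^2$ and $\int|\eta|e^{-|y|}\leq K\sqrt g$, we obtain
\[
|\dot c|\leq K\bigl(g+|a|\sqrt g\bigr),\qquad |a|\leq K(1+|\dot c|)\sqrt g.
\]
As $\sqrt g\leq\delta$ is small, \eqref{defg} follows.\hfill$\Box$

\subsection{Proof of Claim \ref{INV}}
The assumption on $\omega$ gives $\omega(y)\leq e^{|y-s|}\omega(s)$ for all $y,s$. By Young's inequality,
\begin{equation}\label{young}
\bigl\|e^{-|\cdot|}*|f|\bigr\|_\omega\leq\bigl\|e^{-|\cdot|/2}*(\sqrt\omega\,|f|)\bigr\|_{L^2}\leq4\|f\|_\omega.
\end{equation}

(i) Since $(Qw)'=QD_-w$, we have
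\[
w(y)=\int_{\pm\infty}^y\frac{Q(s)}{Q(y)}D_-w(s)\,ds\quad\text{for $\pm y\geq0$.}
\]
By \eqref{ratio}, $|w|\leq Ke^{-|\cdot|}*|D_-w|$, and \eqref{young} applies.

\smallskip

(ii) Since $(w/Q)'=(D_+w)/Q$, there is $\gamma\in\mathbb{R}$ such that
\[
w=\gamma Q+w_1,\qquad w_1(y)=\int_0^y\frac{Q(y)}{Q(s)}D_+w(s)\,ds.
\]
By \eqref{ratio} with $y$ and $s$ exchanged, and by \eqref{young}, we have $\|w_1\|_\omega\leq K\|D_+w\|_\omega$. The condition $\int Qw=0$ reads $\gamma\int Q^2=-\int Qw_1$. Moreover, $e^{-|y|}\leq\omega(y)/\omega(0)\leq e^{|y|}$, and so $\|Q\|_\omega\|Q\|_{1/\omega}\leq\int e^{|y|}Q^2\leq K$. Therefore
\[
\|\gamma Q\|_\omega\leq K\|Q\|_\omega\|Q\|_{1/\omega}\|w_1\|_\omega\leq K\|w_1\|_\omega,
\]
which proves (ii).\hfill$\Box$

\end{document}
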